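\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\HH}{\vec{\mathcal H}}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\tto}{\rightsquigarrow}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp noncommutativity of the eikonal algebra of electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maxwell system on a compact Riemannian 3-manifold with boundary gives rise to a family of self-adjoint operators, the solenoidal eikonals. Belishev and Demchenko proved that, modulo compact operators, they generate the algebra of continuous functions on the manifold.

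We replace the compact operators in this theorem by the optimal ideals. The singular numbers of the commutator of any two different eikonals behave as $ck^{-2/3}$ with an explicit $c>0$. A single unitary map turns all solenoidal eikonals into the scalar ones, up to errors with singular numbers $O(k^{-1/3})$. No two different eikonals can be made to commute by perturbations of order $o(k^{-1/3})$. The eikonal algebra itself is a split extension of the continuous functions by all compact operators.
\end{abstract}

\section{Introduction}
\subsubsection*{About the paper}
In \cite{BD}, a Riemannian 3-manifold $\Omega$ is recovered from electromagnetic boundary measurements by means of a C*-algebra $\mathfrak E$. Its generators $\ve_\sigma$, $\sigma\subset\partial\Omega$, are operator counterparts of the distance functions $\tau_\sigma={\rm dist}(\cdot,\sigma)$. The main result, \cite[Theorem 2]{BD}, is the isomorphism
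\begin{equation}\label{BD}
\mathfrak E/(\mathfrak E\cap\mathfrak K)\cong C(\Omega),
\end{equation}
which takes the class of $\ve_\sigma$ to $\tau_\sigma$. Here $\mathfrak K$ is the ideal of compact operators.

This leaves three questions. How large are the commutators of the eikonals? How small a perturbation makes the eikonals commute? What is $\mathfrak E$ before factorization? We answer them in the setting of \cite{BD}, with no assumptions on caustics, convexity, or the topology of the boundary.

\subsubsection*{Content}
By $s_k(A)$ we denote the singular numbers of an operator $A$, and by $\Sigma_p$ the ideal of operators with $s_k=O(k^{-1/p})$.
\smallskip

\noindent{\bf Eikonals.} We modify $\ve_\sigma$ so as to remove the influence of the cohomology of the sets $\{\tau_\sigma<s\}$. The error lies in $\Sigma_{7/5}$ and is negligible. At almost every point, the modified eikonal has a tangent operator in $\RR^3$, which we compute.
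\smallskip

\noindent{\bf Algebras.} Theorem \ref{T1} gives
$$
\lim_{k\to\infty}k^{2/3}s_k([\ve_\sigma,\ve_{\sigma'}])
=\Big(\int_\Omega\Phi(\nabla\tau_\sigma\cdot\nabla\tau_{\sigma'})\,dx\Big)^{2/3}
$$
with a universal function $\Phi$. The limit is positive whenever $\sigma\ne\sigma'$. So $\Sigma_{3/2}$ is the smallest ideal modulo which the eikonals commute.

Theorem \ref{T2} provides a unitary map $U$ onto $L_2(\Omega)$ such that
$$
U\ve_\sigma U^*-\tau_\sigma\in\Sigma_3\quad\text{for all }\sigma,
\qquad U\mathfrak EU^*=C(\Omega)+\mathfrak K,
$$
where functions act by multiplication. It also shows that the order $k^{-1/3}$ is optimal. Relation \eqref{BD} is a consequence.
\smallskip

\noindent{\bf Appendix.} It contains the proofs of five lemmas stated in the main text.

\subsubsection*{Comments}
{\bf Earlier work.} A version of \eqref{BD} for a near-boundary layer is proved in \cite{BD2}. There it is left open whether the corresponding algebra contains all compact operators. The projections behind $\ve_\sigma$ were studied in \cite{BG,Dem}. The estimates in the Appendix of \cite{BD} imply $[\ve_\sigma,\ve_{\sigma'}]\in\Sigma_3$. We know of no better earlier bound.

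Asymptotics of the above type are known for pseudodifferential operators of negative order \cite{BS} and for commutators of singular integrals with functions \cite{FSZ,Hyt}. Those results do not apply directly here, since $\ve_\sigma$ depends nonlinearly on the nonsmooth function $\tau_\sigma$.
\smallskip

\noindent{\bf Borrowed ideas.} Proposition \ref{P1} adapts the key computation of \cite{BD}. The count in Lemma \ref{Ltop} is in the spirit of persistent homology \cite{CEHM}, and the exponent $3/2$ in its proof is that of the fractional semiconcavity of distance functions \cite{ABC}. The chains of balls in Lemma \ref{Lmom} are a standard tool for Poincar\'e inequalities \cite{HK}. Lemma \ref{Lunit} uses the absorption argument familiar from \cite{BDF,Voi}.

\section{Eikonals}
Let $\Omega$ be a smooth compact connected oriented Riemannian 3-manifold with boundary $\Gamma\neq\emptyset$. The boundary may be disconnected. By $d$ we denote the distance, and by $B(x,r)$ the open balls in $\Omega$. Fix $T>{\rm diam}\,\Omega$.

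We embed $\Omega$ in a closed oriented Riemannian 3-manifold $\hat\Omega$. Such a manifold is parallelizable. A fixed positive orthonormal frame ${\bf e}_1,{\bf e}_2,{\bf e}_3$ identifies vector fields with $\RR^3$-valued functions. The spaces are real and are complexified when necessary.

\subsection{Scalar and solenoidal eikonals}
Let $\mathcal R(\Gamma)$ be the set of smoothly embedded closed disks in $\Gamma$. The {\it scalar eikonals} $\tau_\sigma=d(\cdot,\sigma)$, $\sigma\in\mathcal R(\Gamma)$, satisfy $|\nabla\tau_\sigma|=1$ a.e., separate points, and generate $C(\Omega)$ \cite[Propositions 1, 5]{BD}.

The space $\HH$ of square-summable fields decomposes as
$$
\HH=\nabla H^1_0(\Omega)\oplus\mathcal J,\qquad
\mathcal J=\CC\oplus\mathcal D,\qquad
\CC=\{\curl z\mid z,\curl z\in\HH\},
$$
where $\mathcal D$ is a finite-dimensional space of smooth fields. Let $J$ and $Y$ project onto $\mathcal J$ and $\CC$, and put $Y[f]=YfY$ for a function $f$. Operators given in a subspace are extended by zero.

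We use three standard facts (for the first two, see \cite{Sch}). The projection $J$ is bounded in $\vec H^1=\vec H^1(\Omega)$. By the Gaffney inequality, $\|u\|_{\vec H^1}\le C(\|u\|+\|\dv u\|+\|\curl u\|)$ if the tangent or the normal component of $u$ vanishes on $\Gamma$. A bounded operator from $\HH$ to $\vec H^1$ belongs to $\Sigma_3$ as an operator in $\HH$.

Fix $\sigma$, drop it from the notation, and put $\Omega^s=\{\tau<s\}$, $s\in\RR$. Let $X^s$ multiply fields by the indicator of $\Omega^s$. Let $Y^s$ project onto the closure of $\{\curl z\mid z\in\vec C^\infty(\Omega),\ \supp z\subset\Omega^s\}$. The {\it solenoidal eikonal} is the operator in $\CC$
$$
\ve=\int s\,dY^s=TY-\int_0^TY^s\,ds .
$$

\subsection{Modified eikonals}
Let $\mathcal G^s$ consist of the square-summable gradients $\nabla\phi$ in $\Omega^s$, extended by zero, where $\phi\in H^1_{\rm loc}(\Omega^s)$ and $\phi=0$ on $\Gamma\cap\Omega^s$. Here ``loc'' refers to the topology of $\Omega$. For $s>0$ the set $\Omega^s$ is connected and meets $\Gamma$, so $\mathcal G^s$ is closed. Let $G^s$ project onto $\mathcal G^s$, and put $N^s=X^s-G^s$.

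The projections $N^s$ increase, because $X^s\mathcal G^t\subset\mathcal G^s$ for $s\le t$. Also, $Y^s\le N^s\le X^s$ and $N^T=J$. Define
$$
\eta=\int s\,dN^s,\qquad K=\int_0^TG^sJ\,ds,\qquad D=JK\ge0 .
$$
Then
\begin{equation}\label{eta}
\eta=\tau J+K=J\tau J+D .
\end{equation}
If $z$ is smooth and $\supp z\subset B(x,h)$, then
\begin{equation}\label{loc}
G^s\curl z=0\qquad\text{for }|s-\tau(x)|\ge h .
\end{equation}

\begin{proposition}\label{P1}
For smooth $z$ one has $\|K\curl z\|\le2\|z\|$. The operators $K$ and $D$ are bounded from $\HH$ to $\vec H^1$.
\end{proposition}
\begin{proof}
Let $u=\curl z$. We have $G^sG^t=G^sX^t$ for $t\le s$, and
$$
\int_0^sX^tu\,dt=(s-\tau)_+u=\curl((s-\tau)_+z)+X^s(\nabla\tau\wedge z).
$$
The curl on the right lies in $\Ran Y^s$, so $G^s$ annihilates it. Hence
$$
\|Ku\|^2=2\int_0^Tds\int_0^s(G^su,G^tu)\,dt=2(Ku,\nabla\tau\wedge z),
$$
which gives the first assertion.

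For $w\in\mathcal J$ we get $|(Kw,\curl z)|=|(w,K\curl z)|\le2\|w\|\,\|z\|$. So $\|\curl Kw\|\le2\|w\|$, and the tangent component of $Kw$ vanishes on $\Gamma$. By \eqref{eta}, $\dv Kw=-\nabla\tau\cdot w$. The Gaffney inequality completes the proof.
\end{proof}

\begin{lemma}\label{Ltop}
For every $\sigma\in\mathcal R(\Gamma)$ one has $\ve-\eta\in\Sigma_{7/5}$.
\end{lemma}

From now on, the indices $1,2$ refer to two bases $\sigma_1,\sigma_2\in\mathcal R(\Gamma)$. Let $0<h<1$ and $M\ge1$. A finite family $e_\alpha=\curl z_\alpha$ with smooth $z_\alpha$ is called an {\it $h$-system} if
$$
\supp z_\alpha\subset B(x_\alpha,Mh),\qquad \|z_\alpha\|\le Mh,\qquad\|e_\alpha\|\le M,
$$
and each ball of radius $h$ contains $x_\alpha$ for at most $M$ indices $\alpha$.

\begin{lemma}\label{Lmom}
For an $h$-system put $v_\alpha=(\eta_2-\tau_2(x_\alpha))e_\alpha$. Then for all $R\ge0$
$$
\sum_\alpha\Big(\|(d(\cdot,x_\alpha)-Rh)_+v_\alpha\|^2+\|(D_1-Rh)_+v_\alpha\|^2\Big)
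\le\frac{Ch}{(1+R)^{1/2}},
$$
where $C$ depends only on $\Omega$ and $M$.
\end{lemma}

\subsection{Flat model}
Let $\Op(m)$ be the Fourier multiplier with symbol $m(\xi)$ in $L_2(\RR^3;\mathbb C^3)$. Put $P(\xi)=1-\xi\xi^\top/|\xi|^2$ and $J_0=\Op(P)$. For unit vectors $a,b$ put $p=Pa$, $q=Pb$, $\partial_a=a\cdot\nabla_\xi$, and
\begin{align}
\mu_a&=\frac{pp^\top}{|\xi|\,|p|},\notag\\
\kappa_{a,b}&=P(\partial_a\mu_b-\partial_b\mu_a)P
+\frac i{|\xi|^2}\Big(1-\frac{p\cdot q}{|p|\,|q|}\Big)(pq^\top-qp^\top).\label{kappa}
\end{align}
These Hermitian matrices are homogeneous of degrees $-1$ and $-2$. On the unit sphere, $\mu_a$ is Lipschitz and $\kappa_{a,b}$ is bounded. By rotation invariance, the formula
\begin{equation}\label{Phi}
\Phi(a\cdot b)=\frac1{24\pi^3}\int_{S^2}\tr|\kappa_{a,b}(\omega)|^{3/2}\,d\omega
\end{equation}
defines a bounded function on $[-1,1]$.

By a {\it test field} we mean $v=\curl\zeta$ with $\zeta\in\vec C_0^\infty(\RR^3)$. In the half-space $\{a\cdot y<s\}$, let $N_a^s$ project onto the closure of $\curl\vec C_0^\infty$. Let $G_a^s$ project onto the closure of the restrictions of $\nabla C_0^\infty(\RR^3)$. These two subspaces are orthogonal and span $\vec L_2$ of the half-space. Indeed, a field orthogonal to both is the gradient of a function whose even reflection is harmonic in $\RR^3$. Being square-summable, this gradient is zero.

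For solenoidal $w$ with $(1+|y|)w\in\vec L_2$ put
$$
\eta_aw=J_0(a\cdot y)w+\Op(\mu_a)w .
$$
By the Hardy inequality for $\hat w$, this symmetric operator is well defined.

\begin{proposition}\label{P2}
For a test field $v$, the field $\eta_bv$ lies in the domain of $\eta_a$, and
$$
J_0\int_\RR G_a^sv\,ds=\Op(\mu_a)v,\qquad -i[\eta_a,\eta_b]v=\Op(\kappa_{a,b})v .
$$
Moreover, $\Phi>0$ on $[-1,1)$.
\end{proposition}
\begin{proof}
Take $a=(0,0,1)$ and apply the Fourier transform in $(y_1,y_2)$. For $y_3<s$,
$$
(G_a^sv)(\xi',y_3)=v_3(\xi',s)\,(i\xi'/|\xi'|,1)\,e^{|\xi'|(y_3-s)}.
$$
Indeed, this field is curl-free, and its difference with $v$ is solenoidal with zero normal component at $y_3=s$. Integration in $s$ gives the field with Fourier transform $(i\xi'/|\xi'|,1)\,\hat v_3/(|\xi'|-i\xi_3)$. The first formula now follows from
$$
P(i\xi'/|\xi'|,1)=(1-i\xi_3/|\xi'|)\,p,\qquad \hat v_3=p\cdot\hat v,\qquad|\xi'|=|\xi|\,|p| .
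$$

On Fourier transforms, $\eta_b$ acts as $iP\partial_b+\mu_b$. As $\hat v(0)=0$, the transform of $\eta_bv$ is bounded and has gradient $O(|\xi|^{-1})$. Both decay rapidly, so this transform lies in $\vec H^1(\RR^3)$. The commutator acts on $\hat v$ as the matrix
$$
-P[\partial_aP,\partial_bP]P+iP(\partial_a\mu_b-\partial_b\mu_a)P+[\mu_a,\mu_b].
$$
Since $\partial_aP=-(p\xi^\top+\xi p^\top)/|\xi|^2$, the first term equals $-(pq^\top-qp^\top)/|\xi|^2$. The last term equals $\frac{p\cdot q}{|p||q|}(pq^\top-qp^\top)/|\xi|^2$. This gives \eqref{kappa}.

If $b\ne\pm a$, then the imaginary part of $\kappa_{a,b}(\xi)$ is nonzero for $\xi\notin{\rm span}(a,b)$. If $b=-a$, then $\tr\kappa_{a,b}=2\partial_a(|\xi\wedge a|/|\xi|^2)\not\equiv0$.
\end{proof}

\subsection{Tangent operators}
For $x\in\hat\Omega$, let $j_x(y)\,dy$ be the volume element in the normal coordinates given by the frame. For small $h$ and $v$ supported in $\{|y|<h^{-1/2}\}$ put
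$$
(I_{x,h}v)(\exp_xy)=h^{-3/2}j_x(y)^{-1/2}v(y/h).
$$
Extend this isometry, measurably in $x$, to a unitary map from $\vec L_2(\RR^3)$ onto $\vec L_2(\hat\Omega)\supset\HH$. For fixed $x$ and $h\to0$, we write $u_h\tto v$ if $I_{x,h}^*u_h\to v$. We write $A_h\tto A$ if $I_{x,h}^*A_hI_{x,h}\to A$ strongly.

\begin{lemma}\label{Ltan}
Put $a=\nabla\tau_1(x)$ and $b=\nabla\tau_2(x)$. Let $\varphi$ be bounded and continuous on $\RR$.

{\rm(i)} For almost all $x\in\Omega$ and all real $t$,
$$
\varphi(D_1/h)\tto\Op(\varphi(\mu_a)),\qquad
e^{it(\eta_1-\tau_1(x))/h}J\tto e^{it\bar\eta_a}J_0 .
$$
Here the self-adjoint operator $\bar\eta_a=\int s\,dN_a^s$ agrees with $\eta_a$ on test fields.

{\rm(ii)} Every sequence $h\to0$ has a subsequence along which, for almost all $x\in\Omega$,
$$
\varphi(-ih^{-2}[\eta_1,\eta_2])\tto\Op(\varphi(\kappa_{a,b})).
$$
\end{lemma}

\section{Algebras}
\subsection{Handbook}
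We recall the operator theory that is needed; see \cite{GK,RS,Mur}.
\smallskip

{\bf 1.} By $\|\cdot\|_2$ we denote the Hilbert--Schmidt norm. The sums $\|A\|_{(k)}=\sum_{j\le k}s_j(A)$ are unitarily invariant norms. A perturbation with $s_k=o(k^{-\gamma})$ does not affect the existence or the value of $\lim k^\gamma s_k(A)$.

{\bf 2.} Let $A_h$ and $A$ be self-adjoint. Suppose that for each $v$ in a core of $A$ there are $v_h\to v$ with $A_hv_h\to Av$. Then $\varphi(A_h)\to\varphi(A)$ strongly for every bounded continuous $\varphi$.

{\bf 3.} An irreducible complex C*-algebra of operators that contains a nonzero compact operator contains all compact operators.

\subsection{Commutators}
\begin{theorem}\label{T1}
For all $\sigma,\sigma'\in\mathcal R(\Gamma)$,
\begin{align}
\lim_{k\to\infty}k^{2/3}s_k([\ve_\sigma,\ve_{\sigma'}])
&=\Big(\int_\Omega\Phi(\nabla\tau_\sigma\cdot\nabla\tau_{\sigma'})\,dx\Big)^{2/3},\label{W2}\\
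\lim_{k\to\infty}k^{1/3}s_k(\ve_\sigma-Y[\tau_\sigma])
&=\Big(\frac{{\rm vol}\,\Omega}{32\pi}\Big)^{1/3}.\label{W1}
\end{align}
The limit \eqref{W2} is positive if $\sigma\ne\sigma'$.
\end{theorem}

Thus any two polynomials in the eikonals commute modulo $\Sigma_{3/2}$. On the other hand, a two-sided ideal of $\mathfrak B(\CC)$ that contains the commutator of even one pair of different eikonals contains $\Sigma_{3/2}$.

\begin{proof}
If the integral in \eqref{W2} vanishes, then $\tau_\sigma-\tau_{\sigma'}$ is constant by Proposition \ref{P2}. Both functions have minimum zero, so $\sigma=\sigma'$.

Put $\sigma_1=\sigma$ and $\sigma_2=\sigma'$. By Lemma \ref{Ltop} and item {\bf 1}, it suffices to find the asymptotics for the self-adjoint operators
$$
A_1=D_1,\qquad A_2=-i[\eta_1,\eta_2].
$$
Their tangent symbols are $\lambda_1(x,\xi)=\mu_a(\xi)$ and $\lambda_2(x,\xi)=\kappa_{a,b}(\xi)$, with $a,b$ as in Lemma \ref{Ltan}.
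\smallskip

{\it Step 1: the upper bound.} In the notation of Lemma \ref{Lmom}, formula \eqref{eta} gives
$$
(\eta_1-\tau_1(x_\alpha))v_\alpha=J(\tau_1-\tau_1(x_\alpha))v_\alpha+D_1v_\alpha .
$$
Apply that lemma with $R=0$, and then with the indices interchanged. For every $h$-system we obtain
\begin{equation}\label{sys}
\sum_\alpha\|A_2e_\alpha\|^2\le Ch .
\end{equation}

Let $S$ be the Moore--Penrose inverse of the maximal operator $\curl$, so that $\curl S=Y$. The fields $Su$ and $S^*u$ are solenoidal, and their curls have norm at most $\|u\|$. The normal component of the first and the tangent component of the second vanish on $\Gamma$. So $S$ and $S^*$ are bounded from $\HH$ to $\vec H^1$.

Take a maximal $h$-separated set $\{c\}\subset\Omega$ and a smooth partition of unity with $\supp\chi_c\subset B(c,2h)$ and $|\nabla\chi_c|\le C/h$. Put $M_hz=\sum_c\chi_cz_c$, where $z_c\in\RR^3$ is the mean of $z$ over $B(c,h)$. By the Poincar\'e inequality,
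$$
\|M_hz\|_{\vec H^1}\le C\min\{\|z\|_{\vec H^1},\|z\|/h\},
$$
and $M_hz\to z$ in $\HH$. Therefore the operators $Q_h=\curl M_hS+J-Y$ tend weakly to $J$, and
\begin{equation}\label{Q}
\rank Q_h\le Ch^{-3},\qquad\|Q_h^*u\|+h\|Q_h^*u\|_{\vec H^1}\le C\|u\| .
\end{equation}

Let primes refer to the scale $h/2$. Summing over the pairs with $\chi_c\chi'_{c'}\ne0$ and using the Poincar\'e inequality again, we have
$$
(M_{h/2}-M_h)z=\sum\chi_c\chi'_{c'}(z'_{c'}-z_c),\qquad
h\sum|z'_{c'}-z_c|^2\le C\|z\|^2_{\vec H^1}.
$$
The curls of $h^{-1/2}\chi_c\chi'_{c'}{\bf e}_j$ form an $h$-system. The field $(Q_{h/2}-Q_h)u$ is their linear combination, with coefficients of $\ell_2$-norm at most $C\|u\|$. By \eqref{sys}, $\|A_2(Q_{h/2}-Q_h)\|_2\le Ch^{1/2}$. Summing over the scales $h,h/2,\dots$ and using $A_2=A_2J$, we get
\begin{equation}\label{HS}
\|A_2(1-Q_h)\|_2^2\le Ch .
\end{equation}
Hence $\sum_{j>k}s_j(A_2)^2\le Ck^{-1/3}$, that is, $A_2\in\Sigma_{3/2}$. Also, $A_1\in\Sigma_3$ by Proposition \ref{P1}.
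\smallskip

{\it Step 2: regularity of spectral subspaces.} Fix $m\in\{1,2\}$. Let $E_h$ be the spectral projection of $|A_m|$ for $(h^m,\infty)$. By Step 1, $\rank E_h\le Ch^{-3}$. For each $\delta\in(0,1)$ we can write $E_h=E'+E''$ with
\begin{equation}\label{split}
\|E'u\|+h\|E'u\|_{\vec H^1}\le C_\delta\|u\|,\qquad\|E''\|_2^2\le C\delta h^{-3}.
\end{equation}
For $m=1$, take $E''=0$ and use Proposition \ref{P1}. For $m=2$, take $E'=Q_{\delta h}^*E_h$. Then $\|E''\|_2\le h^{-2}\|(1-Q^*_{\delta h})A_2\|_2$, and \eqref{Q}, \eqref{HS} apply.
\smallskip

{\it Step 3: traces.} For a compactly supported field $v$ in $\RR^3$ put
\begin{equation}\label{Pi}
\Pi[v]=h^{-3}\int_{\hat\Omega}(\,\cdot\,,I_{x,h}v)\,I_{x,h}v\,dx .
\end{equation}
Take a real $\chi\in C_0^\infty(\RR^3)$ with integral $1$. For $0<\theta<1$ put $\chi_\theta=\theta^{-3}\chi(\cdot/\theta)$ and $\Pi=\sum_j\Pi[\chi_\theta{\bf e}_j]$.

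The operator $\Pi$ is the product of a mollifier at the scale $\theta h$ and its adjoint. So $\|\Pi\|\le C$ and $\|(1-\Pi)u\|\le C\theta h\|u\|_{\vec H^1(\hat\Omega)}$. Extension by zero is bounded in $H^{1/3}$. By interpolation,
$$
\|(1-\Pi)u\|\le C\theta^{1/3}(\|u\|+h\|u\|_{\vec H^1}),\qquad u\in\vec H^1(\Omega).
$$

Let $\varphi$ be bounded, continuous, and zero near the origin. Then $\varphi(A_m/h^m)=E_{ch}\varphi(A_m/h^m)$ for some $c>0$. The last estimate and \eqref{split} give
$$
h^3\big|\tr(1-\Pi)\varphi(A_m/h^m)\big|\le C_\delta\theta^{1/3}+C\delta^{1/2}.
$$
On the other hand, Lemma \ref{Ltan} and dominated convergence yield
\begin{align*}
h^3\tr\Pi\varphi(A_m/h^m)
&=\sum_j\int_{\hat\Omega}\big(\varphi(A_m/h^m)I_{x,h}\chi_\theta{\bf e}_j,\,I_{x,h}\chi_\theta{\bf e}_j\big)\,dx\\
&\to(2\pi)^{-3}\int_\Omega\int_{\RR^3}\tr\varphi(\lambda_m(x,\xi))\,|\hat\chi(\theta\xi)|^2\,d\xi\,dx ,
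\end{align*}
where $\hat\chi(0)=1$. The limit does not depend on the subsequence, so it holds as $h\to0$. Letting $\theta\to0$ and then $\delta\to0$, we obtain
$$
\lim_{h\to0}h^3\tr\varphi(A_m/h^m)=(2\pi)^{-3}\int_\Omega\int_{\RR^3}\tr\varphi(\lambda_m)\,d\xi\,dx .
$$

Approximate the indicator of $\{|t|>1\}$ from above and below by such $\varphi$. By homogeneity of $\lambda_m$,
$$
\lim_{h\to0}h^3\rank E_h=\frac1{24\pi^3}\int_\Omega\int_{S^2}\tr|\lambda_m(x,\omega)|^{3/m}\,d\omega\,dx .
$$
For $m=2$ this gives \eqref{W2}. For $m=1$, the only nonzero eigenvalue of $\mu_a(\omega)$ is $|\omega\wedge a|$, and $\int_{S^2}|\omega\wedge a|^3d\omega=3\pi^2/4$. This gives \eqref{W1}.
\end{proof}

\subsection{Algebra $\mathfrak E$}
Let $\mathfrak E\subset\mathfrak B(\CC)$ be the norm-closed algebra generated by $\ve_\sigma$, $\sigma\in\mathcal R(\Gamma)$. Let $\check f$ multiply by $f$ in $L_2(\Omega)$, and put $\mathfrak T=\{\check f\mid f\in C(\Omega)\}$.

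\begin{theorem}\label{T2}
{\rm(i)} There is a unitary operator $U:\CC\to L_2(\Omega)$ such that
$$
U\ve_\sigma U^*-\check\tau_\sigma\in\Sigma_3\quad\text{for all }\sigma\in\mathcal R(\Gamma),
\qquad U\mathfrak EU^*=\mathfrak T+\mathfrak K .
$$

{\rm(ii)} Let $\sigma_1\ne\sigma_2$. There is $c>0$ with the following property. If $F_1,F_2$ are compact self-adjoint operators in $\CC$, and $\ve_{\sigma_1}+F_1$ commutes with $\ve_{\sigma_2}+F_2$, then for all large $k$
$$
\sum_{j\le k}\big(s_j(F_1)+s_j(F_2)\big)\ge c\,k^{2/3}.
$$
In particular, $s_k(F_1)+s_k(F_2)$ is not $o(k^{-1/3})$.
\end{theorem}

\begin{proof}
(i) We need two more lemmas, proved in the Appendix.

\begin{lemma}\label{Lunit}
There is a unitary $U:\CC\to L_2(\Omega)$ such that $UY[f]U^*-\check f\in\Sigma_3$ for all Lipschitz $f$.
\end{lemma}

\begin{lemma}\label{Lirr}
The complexification of $\mathfrak E$ is irreducible.
\end{lemma}

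The first relation follows from Lemma \ref{Lunit} and \eqref{W1}. By Theorem \ref{T1}, $\mathfrak E$ contains a nonzero compact operator. By Lemma \ref{Lirr} and item {\bf 3}, $\mathfrak E+i\mathfrak E$ contains all compact operators. Taking real parts gives $\mathfrak K\subset\mathfrak E$. So $U\mathfrak EU^*$ is generated by $\mathfrak K$ and the operators $\check\tau_\sigma$, and it equals $\mathfrak T+\mathfrak K$.
\smallskip

(ii) For test fields $v,v'$, Proposition \ref{P2} gives
$$
\lim_{t\to0}t^{-2}\big([e^{it\bar\eta_a},e^{it\bar\eta_b}]v,v'\big)
=(\eta_av,\eta_bv')-(\eta_bv,\eta_av')=-i(\Op(\kappa_{a,b})v,v').
$$
If $a\ne b$, this is nonzero for some $v,v'$. The vectors $a=\nabla\tau_1(x)$ and $b=\nabla\tau_2(x)$ differ on a set of positive measure. Let $t$ run over the rationals and $v$ over a countable dense set of test fields. We find one pair $t,v$ such that $[e^{it\bar\eta_a},e^{it\bar\eta_b}]v\ne0$ for $x$ in a set of positive measure.

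Put $h=k^{-1/3}$ and $V=[e^{it\eta_1/h},e^{it\eta_2/h}]$. Lemma \ref{Ltan}(i) and Fatou's lemma give, for large $k$,
$$
\tr V^*V\Pi[v]=k\int_{\hat\Omega}\|VI_{x,h}v\|^2dx\ge c_1k,\qquad c_1>0 .
$$
By \eqref{Pi}, $0\le\Pi[v]\le C$ and $\tr\Pi[v]\le Ck$. So the left side is at most $C\sum_{j\le k}s_j(V)^2\le 2C\|V\|_{(k)}$.

Put $F_j'=F_j+\ve_{\sigma_j}-\eta_j$. The two operators $\eta_j+F_j'$ commute, so the Duhamel formula gives
$$
\|V\|_{(k)}\le2|t|\,k^{1/3}\big(\|F_1'\|_{(k)}+\|F_2'\|_{(k)}\big).
$$
It remains to note that $\|F_j'-F_j\|_{(k)}=O(k^{2/7})$ by Lemma \ref{Ltop}.
\end{proof}

\subsubsection*{On reconstruction}
Since $\mathfrak T\cap\mathfrak K=\{0\}$, Theorem \ref{T2} implies \eqref{BD}. It also shows that the sequence $0\to\mathfrak K\to\mathfrak E\to C(\Omega)\to0$ is exact and splits.

Up to unitary equivalence, $\mathfrak T+\mathfrak K$ is the same for all metrics on $\Omega$. Hence even the unfactorized algebra $\mathfrak E$ carries no information about the metric. A reconstruction has to use further data, such as the marked generators used in \cite{BD}.

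\section{Appendix}
\subsection{Proof of Lemma \ref{Ltop}}
{\it Step 1: reduction to a count.} Put $Z^s=N^s-Y^s$. The operator $\ve-\eta$ differs from $Z=\int_0^TZ^sds$ by an operator of finite rank.

Let $\mathcal W^t$ be the space of smooth curl-free fields in $\Omega^t$ with zero tangent component on $\Gamma$. For $s\le t$, call $w\in\mathcal W^t$ {\it exact in $\Omega^s$} if $w=\nabla\phi$ there, with $\phi=0$ on $\Gamma\cap\Omega^s$. The potential $\phi$ is unique. Let $n(s,t)$ be the codimension of such fields in $\mathcal W^t$. It does not increase with $t$, and it vanishes for $s\le0$.

A field in $\Ran Z^t$ is orthogonal to $\Ran Y^t$ and to $\mathcal G^t$. So it is locally the gradient of a harmonic function vanishing on $\Gamma$, and it belongs to $\mathcal W^t$. If it is exact in $\Omega^s$, then $Z^s$ annihilates it. Thus $\rank Z^sZ^t\le n(s,t)$.

The orthogonal complement of $\Ran Z^sZ^t$ in $\Ran Z^s$ is annihilated by $Z^t$, so it lies in $\Ran(Y^t-Y^s)$. Take $t=s+\delta$ and integrate in $s$. We get $0\le Z\le\delta+Z_\delta$, where $Z_\delta\ge0$ and $\tr Z_\delta=\int_0^T\rank Z^sZ^{s+\delta}ds$. We shall prove that
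\begin{equation}\label{trace}
\tr Z_\delta\le C\delta^{-2/5},\qquad\delta=2^{-j}\delta_0,\quad j\ge0,
\end{equation}
for a small $\delta_0$. Then $s_k(Z)\le\delta+C\delta^{-2/5}/k$, and the choice $\delta\asymp k^{-5/7}$ proves the lemma.
\smallskip

{\it Step 2: geometry.} By \cite{ABB}, a smooth compact Riemannian manifold with boundary has curvature bounded above in the sense of Alexandrov. So there is $r_0>0$ such that balls of radius at most $r_0$ are convex and contractible, and their intersections are connected. Fix a small $r<r_0/4$.

In the normal coordinates of $\hat\Omega$ centered at $y\in\Omega$, one has, uniformly in $y$,
\begin{equation}\label{dist}
d(u,v)=|u-v|+O(\rho^3),\qquad u,v\in\overline{B(y,\rho)}.
\end{equation}
Indeed, the metric tensor is Euclidean up to $O(\rho^2)$. Moreover, a segment in a chart that straightens $\Gamma$ joins $u$ and $v$ within $\Omega$ and has bounded curvature. If $y$ is the midpoint of a shortest path $[p,p']$ of length $2\rho$, then \eqref{dist} and the parallelogram law give
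\begin{equation}\label{mid}
|p+p'|=O(\rho^2).
\end{equation}

A {\it critical configuration} of radius $\rho\le r$ and level $\tau(y)$ is one of the following:
\begin{enumerate}
\item[(I)] a triple $(y,c,c')$, where $y$ is the midpoint of a shortest path $[c,c']$ of length $2\rho$, and $\tau(c)=\tau(c')=\tau(y)-\rho$;
\item[(II)] a pair $(y,c)$, where $y\in\Gamma$, the point $c$ lies at distance $\rho$ on the inner normal geodesic from $y$, and $\tau(c)=\tau(y)-\rho$.
\end{enumerate}
If $r$ is small enough, there are no configurations with $\rho=\tau(y)$. For type II this is clear, since $c\notin\Gamma$. For type I we would have $c,c'\in\sigma$. As $\sigma$ is a smooth disk, \eqref{mid} would give $\rho=\tau(y)=O(\rho^2)$.
\smallskip

{\it Step 3: loss of exactness.} Let $w\in\mathcal W^b$, $b>0$. Let $t\le b$ be the largest number such that $w$ is exact in $\Omega^t$, and let $\phi$ be the potential. Since $\sigma$ has arbitrarily small neighborhoods of the form (disk)$\times[0,\epsilon)$, we have $t>0$.

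Suppose that $t<b$. Put $\rho=\min\{r,t\}$ and fix a small $\epsilon_0>0$. For $\tau(c)\le t-\rho$, let $\phi_c$ be the primitive of $w$ in $B(c,\rho+\epsilon_0)$ that agrees with $\phi$ near $c$. It then agrees with $\phi$ in $B(c,\rho)$. Define the {\it period} of a configuration as $\phi_c(y)-\phi_{c'}(y)$ for type I, and as $\phi_c(y)$ for type II.

We claim that {\it some configuration of radius $\rho$ and level $t$ has a nonzero period}. By Step 2, this also forces $\rho=r$.

The union of the balls $B(c,\rho+\epsilon)$, $\tau(c)\le t-\rho$, is $\Omega^{t+\epsilon}$. Suppose first that, for arbitrarily small $\epsilon$, two of the functions $\phi_c$ disagree on an overlap of these balls. Functions with nearby centers agree wherever both are defined. So compactness yields centers $c,c'$ with $d(c,c')\le2\rho$ and $\phi_c(y)\ne\phi_{c'}(y)$ at their midpoint $y$. If $\tau(y)<t$, both values would equal $\phi(y)$ by continuity. Hence $\tau(y)=t$, and $(y,c,c')$ is the required configuration of type I.

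Otherwise, the functions $\phi_c$ glue to a primitive in some $\Omega^{t+\epsilon}$, which is locally constant on $\Gamma$. By the maximality of $t$ and compactness, it is nonzero at a point $y\in\Gamma$ with $\tau(y)=t$. Then $\tau\ge t$ on $\Gamma$ near $y$. For $p$ close to $y$ on a shortest path from $y$ to $\sigma$, we get $d(p,\Gamma)\ge t-\tau(p)=d(p,y)$. So the path starts along the normal geodesic, and we obtain a configuration of type II. The claim is proved.
\smallskip

{\it Step 4: nearby configurations.} From now on the radius is $r$. Consider two configurations of the same type with first points $y,\bar y$, where $d(y,\bar y)\le h\le r^2$. Then
\begin{equation}\label{near}
|\tau(y)-\tau(\bar y)|\le Ch^{3/2},\qquad d(c,\bar y)\le r+Ch^{3/2},
\end{equation}
and the same holds for $c'$ in type I.

For type II, boundary normal coordinates give $d(c,\cdot)\le r+Ch^2$ along the shortest arc of $\Gamma$ from $y$ to $\bar y$. Together with the symmetry between $y$ and $\bar y$, this gives \eqref{near}.

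For type I, let $p,p'$ be the points of $[c,c']$ at distance $\rho=h^{1/2}$ from $y$. By \eqref{dist} and \eqref{mid}, $|p-\bar y|^2+|p'-\bar y|^2=2\rho^2+O(\rho^4)$. Hence
$$
d(p,\bar y)+d(p',\bar y)\le2\rho+C\rho^3 .
$$
Each term on the left is at least $\tau(\bar y)-\tau(y)+\rho$. By symmetry, we get the first inequality in \eqref{near}. Then each term equals $\rho+O(\rho^3)$, which gives the second.

The same relation gives $|p\cdot\bar y|\le C\rho^4$. So the first points of type I within distance $h$ of $y$ lie in a slab of width $Ch^{3/2}$. For fixed $\theta\in(0,1)$ and small $h$, they are covered by $C_0\theta^{-2}$ balls of radius $\theta h$ centered at such points, with $C_0$ independent of $\theta$. Choose $\theta$ with $C_0\le\theta^{-1/10}$ and iterate. It follows that the first points of type I are covered by $Ch^{-21/10}$ sets of diameter at most $h$. This also holds for type II, since $\dim\Gamma=2$.
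\smallskip

{\it Step 5: the count.} Let $\delta\le\delta_0<r/2$. Take $h$ equal to a small constant times $\delta^{2/3}$, so that the errors in Step 4 are less than $\delta$. Divide the configurations into at most $Ch^{-21/10}\le C\delta^{-7/5}$ classes as follows. Within a class, the type is the same, the first points are at distance at most $h$, and the corresponding centers are at distance less than $r/2$.

The levels of a class lie in an interval of length $\delta$. Let $l_\delta(s)$ be the number of these intervals that meet $[s-\delta,s]$. Then $\int l_\delta\,ds\le C\delta^{-2/5}$.

Let $w\in\mathcal W^{s+\delta}$ be exact in $\Omega^{s-\delta}$. For a configuration with level in $[s-\delta,s]$, we have $B(c,r/2)\subset\Omega^{s-\delta}$ and $B(c,r+\delta)\subset\Omega^{s+\delta}$. So $\phi_c$ is defined in $B(c,r+\delta)$, and the period is a linear functional of $w$.

Two such configurations of one class have equal periods. Indeed, $\phi_c$ and $\phi_{\bar c}$ agree at $\bar c$, and hence at $\bar y$; the same holds for $c'$ and $\bar c'$. For type I, the difference $\phi_c-\phi_{c'}$ is constant on its domain, which contains $y$ and $\bar y$. For type II, $\phi_c$ is constant on the arc from $y$ to $\bar y$.

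By Step 3, at most $l_\delta(s)$ linear conditions therefore make $w$ exact in $\Omega^s$. With $t=s+\delta$, this reads
$$
n(t-\delta,t)\le n(t-2\delta,t)+l_\delta(t-\delta).
$$
For $\delta=\delta_0$ we get $n(t-\delta_0,t)\le n(t-2\delta_0,t-\delta_0)+C$. So $n(t-\delta_0,t)$ is bounded for $t\le T+\delta_0$. For $\delta=2^{-j}\delta_0$, iteration gives
$$
n(t-\delta,t)\le C+\sum_{i=0}^{j-1}l_{2^i\delta}(t-2^i\delta).
$$
Integration in $t$ yields \eqref{trace}.\qed

\subsection{Proof of Lemma \ref{Lmom}}
Replacing $h$ by $Mh$ and $R$ by $R/M$, we may assume that $\supp z_\alpha\subset B(x_\alpha,h)$. There are at most $Ch^{-3}$ indices, and the supports have bounded overlap. Put $d_\alpha=d(\cdot,x_\alpha)$ and omit the index $2$. By \eqref{eta},
$$
v_\alpha=(\tau-\tau(x_\alpha))e_\alpha+Ke_\alpha .
$$
By Proposition \ref{P1}, the map $(c_\alpha)\mapsto\sum c_\alpha v_\alpha$ has norm at most $Ch$ on $\ell_2$. Its rank is at most $Ch^{-3}$, and $s_k(D_1)\le Ck^{-1/3}$. Hence
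$$
\sum_\alpha\|(D_1-Rh)_+v_\alpha\|^2\le Ch^2\sum_{k\le Ch^{-3}}(s_k(D_1)-Rh)_+^2\le\frac{Ch}{1+R}.
$$

In the other sum, the fields $(\tau-\tau(x_\alpha))e_\alpha$ contribute at most $Ch$, and nothing if $R\ge1$. To treat $Ke_\alpha$, put
$$
w=w_\alpha^s=G^se_\alpha,\qquad g=(d_\alpha-Rh)_+,\qquad
\nn{w}^2=\sum_\alpha\int_0^T\|w_\alpha^s\|^2ds .
$$
By \eqref{loc}, $\nn w\le C/h$ and $\sum_\alpha\|gKe_\alpha\|^2\le2h\nn{gw}^2$. It remains to prove that
\begin{equation}\label{goal}
\nn{gw}\le C(1+R)^{-1/4}.
\end{equation}

{\it Step 1: chains of balls.} Fix a small $\nu>0$. Put $t_j=T(1-\nu)^j$, and choose a maximal $\nu t_j$-separated set $\mathcal N_j\subset\Omega$. Let $w=\nabla\phi\in\mathcal G^s$. Let $y\in\Omega^s\setminus\Gamma$ be a Lebesgue point of $\phi$, and let $\gamma$ be a unit speed shortest path from $y$ to $\sigma$.

For each $j$ with $t_j\le\tau(y)$, choose $c_j\in\mathcal N_j$ within $\nu t_j$ of $\gamma(t_j)$. Then
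$$
B(c_j,t_j/2)\subset\Omega^{\tau(y)}\subset\Omega^s,\qquad d(c_j,c_{j+1})\le3\nu t_j .
$$
For the first such $j$ we also have $d(c_j,\Gamma)\le3\nu t_j$. The means $m_j$ of $\phi$ over $B(c_j,\nu t_j)$ tend to $\phi(y)$.

For small $\nu$, the Poincar\'e inequality bounds $|m_{j+1}-m_j|$ by $Ct_j^{-1/2}\|w\|_{B(c_j,t_j/2)}$. The Friedrichs inequality gives the same bound for the first mean. By the Riesz theorem, each of these linear functionals has the form $t_j^{-1/2}(w,\psi)$, where $\|\psi\|\le C$ and $\psi$ vanishes outside $B(c_j,t_j/2)$. The field $\psi$ depends only on $j$ and the centers involved.

Thus we have sets $\Psi_j$, independent of $s$, $y$ and $w$, with a bounded number of fields $\psi$ for each center $c_\psi\in\mathcal N_j$, such that
$$
|\phi(y)|\le\sum_jt_j^{-1/2}\sum_{\psi\in\Psi_j,\ d(c_\psi,y)\le2t_j}|(w,\psi)| .
$$
Take the $L_2$-norm over a set $E\subset\Omega^s$ and split the sum at $t_j=\rho$. Bounded overlap at each scale gives
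\begin{equation}\label{chain}
\|\phi\|_E\le C\rho\|w\|_{\{d(\cdot,E)\le3\rho\}}
+C\sum_{t_j>\rho}t_j\Big(\sum_{\psi\in\Psi_j}|(w,\psi)|^2\Big)^{1/2}.
\end{equation}
In particular, $\phi\in L_2(\Omega^s)$.
\smallskip

{\it Step 2: averaging in $s$.} If $w_\alpha^s\ne0$, then $X^{s-2h}e_\alpha=0$ by \eqref{loc}. So for every field $\psi$,
$$
\sum_\alpha|(w_\alpha^s,\psi)|^2\le C\|(1-X^{s-2h})G^s\psi\|^2 .
$$
Here
$$
(1-X^{s-2h})G^s=(X^s-X^{s-2h})-(1-X^{s-2h})(N^s-N^{s-2h}).
$$
The projections $N^s$ increase, so $\int\|(N^s-N^{s-2h})\psi\|^2ds\le2h\|\psi\|^2$. The same holds for $X^s$. Therefore
\begin{equation}\label{aver}
\sum_\alpha\int_0^T|(w_\alpha^s,\psi)|^2ds\le Ch\|\psi\|^2 .
\end{equation}

{\it Step 3: the weighted estimate.} Let $R\ge1$ and $w_\alpha^s=\nabla\phi$. The field $\nabla(g^2\phi)$ belongs to $\mathcal G^s$ and vanishes on $\supp e_\alpha$. So it is orthogonal to $w_\alpha^s$, which gives
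$$
\|gw_\alpha^s\|\le2\|\phi\|_{\Omega^s\cap\{d_\alpha>Rh\}} .
$$
Apply \eqref{chain}, the Minkowski inequality, \eqref{aver}, and the bound $\#\Psi_j\le Ct_j^{-3}$. We obtain
$$
\nn{gw}\le C\rho\,\nn{1_{\{d_\alpha\ge Rh-3\rho\}}w}+C(h/\rho)^{1/2}.
$$
For $R=1$ and $\rho=h$ the right side is bounded. Hence $\nn{d_\alpha w}\le C$, which proves \eqref{goal} for $R\le36$. For $R\ge36$, take $\rho=R^{1/2}h$, so that $Rh-3\rho\ge Rh/2$. The right side is then at most $CR^{-1/2}\nn{d_\alpha w}+CR^{-1/4}$. This proves \eqref{goal}.\qed

\subsection{Proof of Lemma \ref{Ltan}}
For a test field $v=\curl\zeta$, let $u=u_{x,h}$ be the curl of the field with covariant components $h^{-1/2}\zeta(y/h)$ in the normal coordinates at $x$. Then $u\tto v$. Likewise, every element of $\nabla C_0^\infty(\RR^3)$ is the limit of gradients of rescaled functions.

Test fields and $\nabla C_0^\infty(\RR^3)$ span a core of each $\Op(\mu_a)$ and $\Op(\kappa_{a,b})$. Indeed, these operators vanish on gradients. In $\Ran J_0$, the fields with $\hat v\in\vec C_0^\infty(\RR^3\setminus0)$ form a core. They are curls of Schwartz fields, so test fields approximate them in the norm $\|(1+|\xi|^{-2})\hat v\|$. One countable set of test fields, dense in this norm, serves for all $a,b$.
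\smallskip

(i) Let $x$ be an interior point at which $\tau_1,\tau_2$ are differentiable with unit gradients. Put $f_j=(\tau_j-\tau_j(x))/h$. In the rescaled coordinates, $f_1\to a\cdot y$ and $f_2\to b\cdot y$ locally uniformly. It follows that
$$
N_1^{\tau_1(x)+hs}\tto N_a^s,\qquad G_1^{\tau_1(x)+hs}\tto G_a^s,\qquad J\tto J_0 .
$$
To see the first two relations, check them on three types of fields, which together span a dense set. If $\supp\zeta\subset\{a\cdot y<s\}$, then $u\in\Ran N_1^{\tau_1(x)+hs}$ for small $h$. A rescaled gradient, restricted to $\{f_1<s\}$, lies in $\Ran G_1^{\tau_1(x)+hs}$. A rescaled field with compact support in $\{a\cdot y>s\}$ is annihilated by both projections. The third relation is checked in the same way.

By \eqref{loc}, $h^{-1}D_1u=J\int_{-M}^MG_1^{\tau_1(x)+hs}u\,ds$ for small $h$, with $M$ depending on $\zeta$. So Proposition \ref{P2} gives $h^{-1}D_1u\tto\Op(\mu_a)v$. Item {\bf 2} of the Handbook yields the first assertion.

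For a smooth function $F$,
$$
F\Big(\frac{\eta_1-\tau_1(x)}h\Big)u=F(M)u-\int_{-M}^MF'(s)N_1^{\tau_1(x)+hs}u\,ds\tto F(\bar\eta_a)v .
$$
The choice $F(s)=e^{its}$ gives the second assertion by density. The choice $F(s)=s$, together with \eqref{eta}, gives $\bar\eta_av=\eta_av$.
\smallskip

(ii) Put $w_h=h^{-1}(\eta_2-\tau_2(x))u$, so that $w_h\tto w=\eta_bv$. We have
\begin{equation}\label{prod}
h^{-1}(\eta_1-\tau_1(x))w_h=Jf_1w_h+(D_1/h)w_h .
\end{equation}
Let $\beta_R(t)=\max\{-R,\min\{t,R\}\}$. By part (i), for almost all $x$,
\begin{equation}\label{trunc}
J\beta_R(f_1)w_h+\beta_R(D_1/h)w_h\tto J_0\beta_R(a\cdot y)w+\Op(\beta_R(\mu_a))w .
\end{equation}
By Proposition \ref{P2}, the right side tends to $\eta_aw$ as $R\to\infty$. The left side of \eqref{trunc} differs from \eqref{prod} in norm by at most
$$
\vartheta(x)=\|(d(\cdot,x)/h-R)_+w_h\|+\|(D_1/h-R)_+w_h\| .
$$

Divide $\Omega$ into the Voronoi cells of a maximal $h$-separated set. In each cell choose a point $x_\alpha$ at which $\vartheta^2$ is at least its mean over the cell. The restrictions of $u_{x_\alpha,h}$ to $\Omega$ form an $h$-system. So Lemma \ref{Lmom} gives $\int_\Omega\vartheta^2dx\le CR^{-1/2}$, uniformly in $h$.

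Letting first $h\to0$ and then $R\to\infty$, we see that the image of \eqref{prod} under $I_{x,h}^*$ tends to $\eta_a\eta_bv$ in measure with respect to $x$. Interchange the indices and subtract. By Proposition \ref{P2},
$$
I_{x,h}^*\big(-ih^{-2}[\eta_1,\eta_2]\big)u_{x,h}\to\Op(\kappa_{a,b})v
$$
in measure. Along a diagonal subsequence, this holds for almost all $x$ and all $v$ from the countable set. It remains to apply item {\bf 2}.\qed

\subsection{Proof of Lemma \ref{Lunit}}
Consider families $\mathcal A(f)$ of bounded self-adjoint operators indexed by real Lipschitz functions $f$. Write $\mathcal A\sim\mathcal B$ if there is a unitary $U$ with $U\mathcal A(f)U^*-\mathcal B(f)\in\Sigma_3$ for all $f$.
\smallskip

{\it Step 1: diagonal families.} Using a smooth triangulation, divide $\Omega$ into finitely many bi-Lipschitz images of a cube. Subdivide them dyadically. Generation $j$ consists of $O(8^j)$ {\it cells} of diameter $O(2^{-j})$.

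Let $\alpha\mapsto Q_\alpha$ map an index set onto the set of all cells, with fibers of bounded cardinality. Choose $x_\alpha\in Q_\alpha$ and put $\Lambda(f)={\rm diag}\,f(x_\alpha)$ in $\ell_2$.

All such families are equivalent. Indeed, for large $l$, each of two index sets injects into the other in such a way that every cell is replaced by a subcell $l$ generations below. The Schr\"oder--Bernstein construction pieces together a bijection from one injection and the inverse of the other. It changes the diagonal entries of generation $j$ by $O(2^{-j})$. In particular, $\Lambda\oplus\Lambda\sim\Lambda$, and $\Lambda$ absorbs finite-dimensional summands.

Let $e_\alpha$ be orthonormal functions or fields supported in $Q_\alpha$. Let $W$ be the isometry that takes the standard basis of $\ell_2$ to them. The part of $fW-W\Lambda(f)$ of generation $j$ has rank $O(8^j)$ and norm $O(2^{-j})$. So
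\begin{equation}\label{int}
fW-W\Lambda(f)\in\Sigma_3 .
\end{equation}
Taking Haar bases, we see that the multiplication families in $L_2(\Omega)$ and in $\HH$ are both equivalent to $\Lambda$.

The curls supported in a given cell form an infinite-dimensional space. So we can choose inductively an orthonormal system in $\CC$ with one field in each cell. By \eqref{int} and self-adjointness, $Y[\cdot]\sim\Lambda\oplus\mathcal A$ for some family $\mathcal A$. Hence
\begin{equation}\label{abs}
Y[\cdot]\sim Y[\cdot]\oplus\Lambda .
\end{equation}

{\it Step 2: potential fields.} Let $L$ be the square root of the positive Dirichlet Laplacian. Then $L^{-1}\in\Sigma_3$, and $V=\nabla L^{-1}$ maps $L_2(\Omega)$ unitarily onto $\nabla H_0^1(\Omega)$. We have $JfV=-J(\nabla f)L^{-1}\in\Sigma_3$.

Put $F=\check f-V^*fV$. For $\phi\in H_0^1(\Omega)$,
$$
(F\phi,L\phi)=(\nabla(f\phi),V\phi)-(f\nabla\phi,V\phi)=(\phi\nabla f,V\phi).
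$$
With $\phi_t=e^{-tL}\phi$, this gives
$$
|(F\phi,\phi)|=2\Big|\int_0^\infty(F\phi_t,L\phi_t)\,dt\Big|\le\|\nabla f\|_\infty(L^{-1}\phi,\phi).
$$
By the minimax principle, $F\in\Sigma_3$.

So the multiplication family in $\HH=\CC\oplus\mathcal D\oplus\nabla H^1_0(\Omega)$ is equivalent to $Y[\cdot]\oplus\Lambda$. By Step 1 it is also equivalent to $\Lambda$. Now \eqref{abs} gives $Y[\cdot]\sim\Lambda$, and $\Lambda$ is equivalent to the family $\check f$.\qed

\subsection{Proof of Lemma \ref{Lirr}}
Let a bounded self-adjoint operator $A$ in the complexified space $\CC$ commute with all $\ve_\sigma$. Then it commutes with all $Y^s_\sigma$. We show that $A$ is scalar. We use unique continuation \cite{AKS}: a {\it harmonic} field, that is, one with zero curl and divergence, vanishes in a connected open set if it vanishes in a nonempty open subset.

Since the eikonals separate points, at most one point $x_*$ maximizes all of them. Let $\Omega'$ be the interior of $\Omega$ with this point, if it exists, removed.

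Let $\supp z\subset B(x,\rho)$, where $x\in\Omega'$. For every $\sigma$, the field $A\curl z$ vanishes where $\tau_\sigma>\tau_\sigma(x)+\rho$, and is curl-free where $\tau_\sigma<\tau_\sigma(x)-\rho$. Fix a small ball around $x$. For small $\rho$, separation of points and compactness show that $A\curl z$ is harmonic outside this ball. Since $x\ne x_*$, it vanishes on an open set there, and hence everywhere outside the ball. A partition of unity now gives
$$
\supp A\curl z\subset\supp z,\qquad z\in\vec C_0^\infty(\Omega').
$$

So the Schwartz kernel of $A\curl$ in $\Omega'$ is supported on the diagonal, and $A\curl$ is locally a differential operator \cite[Theorem 5.2.3]{Hor}. Applying it to polynomials shows that its coefficients are locally in $L_2$. Its order is at most one, since it is bounded from $\vec H^1$ to $\HH$. It annihilates the gradients of linear and quadratic functions. Hence it equals $\beta\curl$ with a matrix function $\beta$.

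In local coordinates, multiply fields by the volume density, so that the divergence becomes Euclidean. Then $\dv(\beta u)=0$ for all locally defined smooth solenoidal $u$. Constant fields give $\sum_i\partial_i\beta^i_j=0$. The fields $u=By$ with $\tr B=0$ then give $\tr\beta B=0$. So $\beta$ is scalar, and therefore constant in the connected set $\Omega'$. This constant is real.

The self-adjoint operator $A-\beta$ vanishes on $\curl\vec C_0^\infty(\Omega')$. So its range consists of fields harmonic in $\Omega'$. Let $z$ be supported near a point $x\ne x_*$, possibly a boundary point. Then $(A-\beta)\curl z$ vanishes on an open set, and hence is zero. Sums of such $z$ are dense in $\vec H^1$. Thus $A=\beta$.\qed

\begin{thebibliography}{99}
\bibitem{ABC} P. Albano, V. Basco, P. Cannarsa. The distance function in the presence of an obstacle. arXiv:2103.14960.

\bibitem{ABB} S.B. Alexander, I.D. Berg, R.L. Bishop. Geometric curvature bounds in Riemannian manifolds with boundary. {\it Trans. Amer. Math. Soc.} 339 (1993), 703--716.

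\bibitem{AKS} N. Aronszajn, A. Krzywicki, J. Szarski. A unique continuation theorem for exterior differential forms on Riemannian manifolds. {\it Ark. Mat.} 4 (1962), 417--453.

\bibitem{BD} M.I. Belishev, M.N. Demchenko. Elements of noncommutative geometry in inverse problems on manifolds. {\it J. Geom. Phys.} 78 (2014), 29--47. Numbering follows arXiv:1306.3040.

\bibitem{BD2} M.I. Belishev, M.N. Demchenko. C*-algebras and inverse problem of electrodynamics. arXiv:1205.7090.

\bibitem{BG} M.I. Belishev, A.K. Glasman. On the projecting in the space of solenoidal vector fields. {\it Zap. Nauchn. Sem. POMI} 257 (1999), 16--43.

\bibitem{BS} M.Sh. Birman, M.Z. Solomyak. Asymptotics of the spectrum of pseudodifferential operators with anisotropic-homogeneous symbols. {\it Vestnik Leningrad. Univ.} (1977), no. 13, 13--21.

\bibitem{BDF} L.G. Brown, R.G. Douglas, P.A. Fillmore. Extensions of C*-algebras and K-homology. {\it Ann. of Math.} 105 (1977), 265--324.

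\bibitem{CEHM} D. Cohen-Steiner, H. Edelsbrunner, J. Harer, Y. Mileyko. Lipschitz functions have $L_p$-stable persistence. {\it Found. Comput. Math.} 10 (2010), 127--139.

\bibitem{Dem} M.N. Demchenko. On a partially isometric transform of divergence free vector fields. {\it Zap. Nauchn. Sem. POMI} 370 (2009), 22--43.

\bibitem{FSZ} R.L. Frank, F. Sukochev, D. Zanin. Asymptotics of singular values for quantum derivatives. arXiv:2209.12559.

\bibitem{GK} I.C. Gohberg, M.G. Krein. {\it Introduction to the Theory of Linear Nonselfadjoint Operators}. AMS, 1969.

\bibitem{HK} P. Haj{\l}asz, P. Koskela. Sobolev met Poincar\'e. {\it Mem. Amer. Math. Soc.} 145 (2000), no. 688.

\bibitem{Hor} L. H\"ormander. {\it The Analysis of Linear Partial Differential Operators I}. Springer, 1983.

\bibitem{Hyt} T. Hyt\"onen. Rough spectral asymptotics for commutators of general singular integrals. arXiv:2609.30961.

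\bibitem{Mur} G.J. Murphy. {\it C*-Algebras and Operator Theory}. Academic Press, 1990.

\bibitem{RS} M. Reed, B. Simon. {\it Methods of Modern Mathematical Physics I}. Academic Press, 1980.

\bibitem{Sch} G. Schwarz. {\it Hodge Decomposition: A Method for Solving Boundary Value Problems}. Lecture Notes in Math. 1607, Springer, 1995.

\bibitem{Voi} D. Voiculescu. Some results on norm-ideal perturbations of Hilbert space operators. {\it J. Operator Theory} 2 (1979), 3--37.
\end{thebibliography}

\end{document}
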